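\documentclass[aps,prl,amsmath,amssymb,twocolumn]{revtex4-1}

\begin{document}

\title{A multicritical point separates weak and strong randomness criticality of one-dimensional bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the weak-disorder and strong-disorder superfluid-insulator transitions of one-dimensional bosons are connected. From exact results for one and two weak links in a Luttinger liquid, we derive the complete leading-order renormalization group equations, with coefficients in closed form. The two transitions meet at a sharp multicritical point with new exponents. For off-diagonal disorder, the logarithm of the correlation length diverges there with exponent 0.361 rather than the Kosterlitz-Thouless value $1/2$. The critical Luttinger parameter leaves its universal value as the 0.829th power of the excess disorder. For generic disorder, the value $1/2$ implied by earlier theory is replaced by $2/5$. We also obtain the amplitude of the logarithmic finite-size correction along the entire strong-disorder line.
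\end{abstract}

\maketitle

Interacting bosons in a random medium lose their superfluidity at a zero-temperature phase transition \cite{FWGF}. This transition can be studied in Josephson junction chains, thin superconducting wires, and cold atomic gases. In one dimension, two mechanisms compete. Quantum phase slips can proliferate throughout the system, or rare weak links can cut it into pieces.

Phase slips prevail at weak disorder. The transition is then of Kosterlitz-Thouless (KT) type \cite{KT}, and the Luttinger parameter $g=\pi\sqrt{\rho_s\kappa}$ takes a universal critical value $g_c$. (Here $\rho_s$ is the stiffness and $\kappa$ the compressibility.) This value is $3/2$ for generic disorder \cite{GS,RPDG}. It is 2 for off-diagonal disorder, which preserves particle-hole symmetry.

For strong disorder, Altman et al.\ \cite{AKPR} predicted a nonuniversal $g_c$. In their approach, weak links combine into still weaker ones, so that the exponent of their distribution flows; numerical support was given in Ref.\ \cite{PA}. Hrahsheh and Vojta \cite{HV} observed both regimes in one model with off-diagonal disorder. Their simulations could not decide whether the regimes are separated by a singularity or by a crossover.

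Pollet, Prokof'ev, and Svistunov \cite{PPS} later developed the ``scratched-XY'' theory. It treats the exponent of the weak links as fixed, but lets each link heal by the Kane-Fisher mechanism \cite{KF} and thereby lower the stiffness. This theory has been compared with large simulations \cite{YPPS,PYP,DLCL}. Yao et al.\ \cite{YPPS} applied it to the meeting point of the two regimes for generic disorder. They treated links and phase slips as independent perturbations, and they found that the links dominate and that the phase boundary has a jump in curvature.

A healed link, however, is itself a source of phase slips. It is thus important to treat healing, merging, and phase slips together and to find out which of them control the meeting point.

In this Letter, we do so in an expansion in $1/\ln L$, where $L$ is the length scale. Our results are as follows (see Table \ref{tab}). The two regimes meet at a multicritical point, located at a disorder strength $s=s^*$. For off-diagonal disorder, $g_c=2$ for all $s\le s^*$, whereas
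\begin{equation}
g_c-2\propto (s-s^*)^{0.829}\qquad (s>s^*).
\label{onset}
\end{equation}
At $s^*$, the correlation length $\xi$ obeys
\begin{equation}
\ln\xi\propto (T-T_c)^{-\bar\nu},\qquad \bar\nu=0.361,
\label{xi}
\end{equation}
where $T$ is the parameter that drives the transition. Both exponents follow from a cubic equation with exactly known coefficients. Generic disorder gives a different multicritical point with $\bar\nu=2/5$. These are renormalization group results based on two assumptions stated below. They are not mathematical theorems about the lattice model, and no simulations were performed.

\begin{table}
\caption{Critical behavior. The exponent $\bar\nu$ is defined in (\ref{xi}), and $g(L)=g_c+A/\ln L$ at criticality. The weak-disorder rows and the value $\bar\nu=1/2$ at strong disorder were known before.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llccc}
disorder & regime & $g_c$ & $\bar\nu$ & $A$\\ \hline
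off-diagonal & weak & 2 & 1/2 & 1\\
 & multicritical & 2 & 0.361 & 3.053\\
 & strong & $>2$ & 1/2 & Eq.\ (\ref{A})\\
generic & weak & 3/2 & 1/2 & 1\\
 & multicritical & 3/2 & 2/5 & 9/4\\
 & strong & $>3/2$ & 1/2 & Eqs.\ (\ref{A}), (\ref{gammagen})
\end{tabular}
\end{ruledtabular}
\end{table}

We consider the rotor chain
\begin{equation}
H=-\sum_j J_j\cos(\hat\phi_{j+1}-\hat\phi_j)+\frac12\sum_j U_j(\hat n_j-\bar n_j)^2
\label{H}
\end{equation}
with random $J_j$ and $U_j$. We first take $\bar n_j=0$. The chain then maps onto a classical XY model with columnar disorder at a temperature $T$ \cite{WSGY}.

As in Refs.\ \cite{PPS,YPPS}, we assume that the superfluid consists, at large scales, of Luttinger liquid segments joined by dilute, independent weak links. With the sound velocity set to unity, the action is
\begin{align}
\mathcal S={}&\int dx\,d\tau\left[\frac{(\nabla\theta)^2}{2\pi g}-2Y\cos2\theta\right]\nonumber\\
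&-2\sum_i\mu_i\int d\tau\,\cos(\phi_i^+-\phi_i^-).
\label{S}
\end{align}
Here, $\theta/\pi$ is the charge to the left of $x$, and $\phi_i^\pm$ are the phases on the two sides of link $i$. The phase-slip operator $e^{2i\theta}$ has dimension $g$, and the link operator has dimension $h=1/g$ at $Y=0$. All vertex operators are normalized to unit two-point amplitude. In the classical model, $e^{2i\theta}$ inserts a vortex. Since the classical weights are positive, so are $Y$ and $\langle\cos2\theta\rangle$. This fixes the sign of every phase-slip amplitude below.

Our second assumption is that the density of links is proportional to $\mu^{\alpha-1}d\mu$ at small $\mu$, up to higher powers. Such a tail arises even for bounded disorder \cite{PPS,YPPS}, because an insulating stretch is exponentially rare and exponentially opaque in its length. The exponent $\alpha$ is large for weak disorder. It is related to the parameter $\zeta$ of Ref.\ \cite{PPS} by $\zeta=1-1/\alpha$.

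We begin with a single link. It couples only to the odd combination of the fields on its two sides, which gives the boundary sine-Gordon model. The link heals below the energy
\begin{equation}
M=[2\pi\mu/\Gamma(h)]^{1/(1-h)} .
\label{M}
\end{equation}
At lower energies, it is equivalent to the local perturbation
\begin{equation}
\delta\mathcal S=\int d\tau\left[\frac{D}{2\pi g}(\partial_\tau\theta)^2-2\tilde\mu\cos2\theta\right]
\label{IR}
\end{equation}
of an unbroken liquid. The first term adds the inductance of a piece of liquid of length $D$ but leaves $\kappa$ unchanged. The second term describes phase slips at the link. Both coefficients are known from the exact solution \cite{FLS,BLZ,LS}; see in particular Sec.\ 3 of Ref.\ \cite{LS}, where our $h$ is called $g$. In our notation, they read
\begin{align}
D&=\frac{k}{M},\quad k=\frac1{\sqrt\pi}\,\Gamma\!\left(\frac{2g-3}{2g-2}\right)\Gamma\!\left(\frac{g}{2g-2}\right),
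\label{D}\\
\tilde\mu&=\frac{\Gamma(1+g)}{2\pi g^{g}}\,M^{1-g}.
\label{mut}
\end{align}
For $g\to\infty$, Eq.\ (\ref{D}) reduces to the classical Josephson result $D=g/(2\pi\mu)$.

The multicritical point of the off-diagonal problem requires only $g=2$, where these formulas can be verified directly. The link operator is then a free fermion \cite{Guinea}. It couples one Majorana component $\psi_1$ to a local Majorana mode $\hat c$ with $\hat c^2=1$, via $\delta H=i\sqrt M\,\hat c\,\psi_1(0)$ with $M=4\pi\mu^2$. The equations of motion are
\begin{equation}
\psi_1^{\rm out}-\psi_1^{\rm in}=-\sqrt M\,\hat c,\quad
\partial_t\hat c=\sqrt M(\psi_1^{\rm out}+\psi_1^{\rm in}).
\end{equation}
They give the scattering amplitude $(\omega-iM)/(\omega+iM)$, i.e., a delay $2/M$ at low frequencies. Such a delay corresponds to $\delta H=-\mathcal T_1/(\pi M)$. The stress tensor of $\psi_1$ is $\mathcal T_1=(\mathcal T+\cos2\theta)/2$, where $\mathcal T$ is that of the odd boson. The term $-\mathcal T/(2\pi M)$ delays this boson by $1/M$. Therefore,
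\begin{equation}
D=1/M,\qquad \tilde\mu=D/(4\pi)\qquad(g=2),
\label{ff}
\end{equation}
in agreement with (\ref{D}) and (\ref{mut}).

Next, we consider two unhealed links a distance $d$ apart. In second-order perturbation theory, they act as one link of strength $\mu_1\mu_2\chi(d)$. The factor $\chi(d)$ is the time integral of the end-to-end correlation function of the segment between them. Conformal mapping to a strip gives
\begin{equation}
\chi(d)=\int_{-\infty}^\infty\! d\tau\left[\frac{\pi/2d}{\cosh\frac{\pi\tau}{2d}}\right]^{h}
=\left(\frac{2d}{\pi}\right)^{1-h}\frac{\sqrt\pi\,\Gamma(\frac h2)}{\Gamma(\frac{1+h}2)} .
\label{chi}
\end{equation}

At the scale $L=e^\ell$, we label a link by $b=-\ln[\mu\chi(L)]$. Let $P(b)\,db$ be the mean number of links per length $L$, for $b>0$. When $\ell$ increases, every $b$ decreases at the rate $1-h$. Links that reach $b=0$ are replaced by (\ref{IR}). Pairs at distance $L$ merge, and their labels add. Thus,
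\begin{equation}
\partial_\ell P=P+(1-h)\,\partial_bP+\int_0^b db'\,P(b')P(b-b').
\label{P}
\end{equation}
The convolution is the merging step of Ref.\ \cite{AKPR}, and the drift is the Kane-Fisher flow. An equation of this form also appears in the depinning problem \cite{DR}. It is solved by $P=we^{-\alpha b}$ with
\begin{equation}
\frac{dw}{d\ell}=-\sigma w,\quad \frac{d\alpha}{d\ell}=-w,\quad \sigma=\alpha(1-h)-1 .
\label{walpha}
\end{equation}
A correction $e^{-\alpha_1b}$ with $\alpha_1>\alpha$ decays at the rate $\alpha_1(1-h)-1+O(w)$. It is therefore irrelevant near $\sigma=0$. Note that the convolution is proportional to $b$, because all ways of dividing $b$ between two links contribute equally. This factor is absent in the estimate of Ref.\ \cite{YPPS}, which considers pairs of comparable strength.

Per unit $\ell$ and per length $L$, $(1-h)w$ links reach $b=0$. Each of them has $\mu=1/\chi(L)$ and adds the length $D$. Consequently, $1/\rho_s$ grows at the relative rate $u=(1-h)wD/L$. Near $\sigma=0$, the links thus contribute
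\begin{equation}
\frac{d\ln g}{d\ell}=-\frac u2,\qquad \frac{d\ln\alpha}{d\ell}=-\gamma u,
\label{galpha}
\end{equation}
with $\gamma=L/D$. Inserting (\ref{M}), (\ref{D}), and (\ref{chi}) and using the duplication formula, we find
\begin{equation}
\gamma(g)=\frac{\pi}{2k}\left[\frac{2^{2-h}\pi}{\Gamma(h/2)^2}\right]^{g/(g-1)} .
\label{gamma}
\end{equation}
The relative weight of merging and healing is therefore a universal function of $g$. It does not depend on where we place the cutoff in $b$, because $De^{-\alpha b}$ is independent of $b$ at $\sigma=0$.

These results suffice for the strong-disorder line $g_c>2$, on which phase slips are irrelevant. Equations (\ref{walpha}) and (\ref{galpha}) give
\begin{equation}
\frac{du}{d\ell}=-\sigma u,\qquad
\frac{d\sigma}{d\ell}=-\left[\gamma+\frac1{2(g_c-1)}\right]u .
\label{strong}
\end{equation}
This is a KT flow, so $\bar\nu=1/2$. Its separatrix is $\sigma=2/\ell$. Integrating (\ref{galpha}) along the separatrix yields $g=g_c+A/\ell$ with
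\begin{equation}
A=\frac{2g_c(g_c-1)}{1+2(g_c-1)\gamma(g_c)} .
\label{A}
\end{equation}
For $g_c\to2$, $g_c=3$, and $g_c=4$, we obtain $A=1.64$, 5.10, and 11.1. The scratched-XY theory corresponds to $\gamma=0$ and gives 4, 12, and 24 \cite{YPPS,PYP}. The ratio of the two predictions approaches unity only for $g_c\to\infty$.

We now turn to the point $g=2$, $\alpha=2$, where phase slips and links are both marginal. We write $g=2+\epsilon$, $\alpha=2(1+a)$, and $y=4\pi Y$. Without links, the flow is $d\epsilon/d\ell=-y^2$ and $dy/d\ell=-\epsilon y$ \cite{KT}. The links add the terms (\ref{galpha}), with
\begin{equation}
\gamma\equiv\gamma(2)=4\pi^3/\Gamma(1/4)^4=0.71777 .
\end{equation}
Two further couplings appear at the same order.

First, all healed links have phase-slip amplitudes of the same sign. These amplitudes add to the uniform fugacity $Y$. According to (\ref{ff}), this contributes $+u$ to $dy/d\ell$.

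Second, phase slips change the dimension of an unhealed link already at first order in $y$. The analogous effect in open spin chains was found by Affleck and Qin \cite{AQ}. Let $\Delta_n$ be the dimension of $e^{in\phi}$ at a free end. An open segment of length $d$ with charge $n>0$ then has the excitation energy $\pi\Delta_n/d$. In this state,
\begin{equation}
\langle\cos2\theta(x)\rangle=\frac{(\pi/2d)^2\cos(2\pi nx/d)}{\sin^2(\pi x/d)} .
\end{equation}
The fugacity shifts the excitation energy by
\begin{equation}
2Y\left(\frac\pi{2d}\right)^2\int_0^d dx\,\frac{2\sin^2(\pi nx/d)}{\sin^2(\pi x/d)}=\frac{\pi^2Yn}{d}.
\end{equation}
Hence $\Delta_n=n^2/(2g)+ny/4$. As a check, on the SU(2)-symmetric line $y=-\epsilon$ the correction is proportional to $n(n+2)$, as it must be for a multiplet of spin $n/2$. A link has two free ends, so
\begin{equation}
h=\frac12-\frac\epsilon4+\frac y2,\qquad \sigma=a+\frac\epsilon2-y .
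\end{equation}

Collecting all terms, we arrive at our central equations,
\begin{subequations}
\label{flow}
\begin{align}
d\epsilon/d\ell&=-y^2-u,\\
dy/d\ell&=-\epsilon y+u,\\
da/d\ell&=-\gamma u,\\
du/d\ell&=-(a+\epsilon/2-y)\,u .
\end{align}
\end{subequations}
They are homogeneous if $\epsilon$, $y$, and $a$ are counted as $O(1/\ell)$ and $u$ as $O(1/\ell^2)$.

No other term contributes at this order. The remaining pair effects are the loss of single links by merging and the finite change of a link's amplitude by a neighbor that is just healing. Both add $O(u)$ to $d\ln u/d\ell$, as does the flow of the sound velocity. Islands between two unhealed links reduce $\kappa$ only at order $u^2$. The random parts of the stiffness and of $Y$ are irrelevant at $g=2$, and the second-order effect of a link's own phase slips is contained in the exact $D$. Finally, links that heal at the scale $L$ are a distance of order $L/u$ apart. Their contributions therefore self-average only after a delay $\ln(1/u)$ in $\ell$. All these effects give relative corrections of order $\ln\ell/\ell$ or smaller, which do not change exponents or leading amplitudes.

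The multicritical point corresponds to a self-similar solution of (\ref{flow}) with $u>0$. Adding the first two equations gives $d\ln(\epsilon+y)/d\ell=-y$, which requires $y=1/\ell$. The other equations then have the unique solution
\begin{equation}
\epsilon=\frac{1+u_*}{\ell},\quad y=\frac1\ell,\quad a=\frac{\gamma u_*}\ell,\quad u=\frac{u_*}{\ell^2},
\label{ray}
\end{equation}
with
\begin{equation}
u_*=\frac5{1+2\gamma}=2.0529 .
\end{equation}
Thus $A=1+u_*=3.053$. Phase slips, healing, and merging all remain comparable at arbitrarily large scales.

To find the exponents, we add terms $\ell^{\lambda-1}(\delta\epsilon,\delta y,\delta a)$ and $\ell^{\lambda-2}\delta u$ to (\ref{ray}). Linearization gives
\begin{align}
\lambda\,\delta\epsilon&=\delta\epsilon-2\delta y-\delta u,\nonumber\\
\lambda\,\delta y&=-\delta\epsilon-u_*\delta y+\delta u,\nonumber\\
\lambda\,\delta a&=\delta a-\gamma\,\delta u,\nonumber\\
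\lambda\,\delta u&=-u_*(\delta a+\delta\epsilon/2-\delta y).
\end{align}
One eigenvalue is $-1$ and represents a shift of $\ell$. Using $\gamma u_*=(5-u_*)/2$, the other three satisfy
\begin{equation}
\lambda^3+(u_*-3)\lambda^2-\left(4u_*+\tfrac12\right)\lambda+5+\tfrac52u_*=0 .
\label{cubic}
\end{equation}
The roots are
\begin{equation}
\lambda_1=2.7713,\quad\lambda_2=1.2064,\quad\lambda_3=-3.0306 .
\end{equation}
Exactly two are positive, so the solution (\ref{ray}) is reached by tuning two parameters such as $T$ and $s$.

We must still show that this solution separates the two known critical lines. Equations (\ref{flow}) preserve the componentwise order of $(\epsilon,-y,a,-u)$ because the off-diagonal Jacobian elements in these variables are nonnegative \cite{Smith}. Both $\epsilon$ and $a$ decrease with $\ell$. If $\epsilon$ or $a+\epsilon/2$ turns negative, $y$ or $u$ runs away, and the system is insulating. Otherwise $y,u\to0$, and the trajectory ends in the wedge
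\begin{equation}
\epsilon_\infty\ge0,\qquad a_\infty+\epsilon_\infty/2\ge0 .
\end{equation}
Endpoints inside the wedge are stable and form the superfluid phase. By order preservation, raising the initial $\epsilon$ raises $\epsilon_\infty$ at least as much and does not lower $a_\infty$. For each initial $(y,a,u)$, exactly one value of $\epsilon$ therefore leads to the boundary of the wedge. This defines a continuous critical surface.

A critical trajectory on which $a$ becomes negative has $\epsilon_\infty>0$ and belongs to the strong-disorder line. The combination $a-\gamma\epsilon$ never decreases. If it becomes positive, then $a_\infty>0$ and $\epsilon_\infty=0$, which is the weak-disorder line. Both conditions define nonempty open sets. All remaining critical trajectories obey $0\le a\le\gamma\epsilon$ for all $\ell$ and end at the corner of the wedge.

These corner trajectories satisfy $y\le\epsilon$, because $\epsilon^2-y^2$ decreases to zero. Moreover, $u/\epsilon^2$ stays bounded away from zero. To see this, suppose that it is small. Comparison with the flow at $u=0$ shows that we must have $y\approx\epsilon$ and $a\ll\epsilon$; otherwise the trajectory would be superfluid or of weak-disorder type. But then $d\ln(u/\epsilon^2)/d\ell\approx5\epsilon/2>0$, and the ratio grows.

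After dividing out the scaling symmetry of (\ref{flow}), the critical surface is a half plane with coordinates $y/\sqrt u\ge0$ and $a/\sqrt u$. We have just shown that corner trajectories are bounded in it. The only fixed point is (\ref{ray}). The eigenvector of $\lambda_1$ changes $\epsilon$, $-y$, $a$, and $-u$ in the same direction and thus points out of the surface. Within the surface, the fixed point is a saddle with eigenvalues $\lambda_2$ and $\lambda_3$. A closed orbit or a homoclinic loop would have to enclose a fixed point of index $+1$, and there is none. By the Poincar\'e-Bendixson theorem, every corner trajectory converges to (\ref{ray}). The boundaries of the two open sets consist of such trajectories. The weak-disorder and strong-disorder transitions therefore lie on opposite sides of the stable separatrix of the saddle.

The physical consequences now follow from scaling. Let $t_1$ and $t_2$ be the amplitudes of the two relevant modes. They are smooth functions of $T$ and $s$. The insulator has $\ln\xi=\ell^*$, where $\ell^*$ is the scale at which the couplings reach unity. For any scale factor $\Lambda$, the homogeneity of (\ref{flow}) implies
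\begin{align}
\ell^*(t_1,t_2)&=\Lambda\,\ell^*(\Lambda^{\lambda_1}t_1,\Lambda^{\lambda_2}t_2),\nonumber\\
\epsilon_\infty(t_1,t_2)&=\Lambda^{-1}\epsilon_\infty(\Lambda^{\lambda_1}t_1,\Lambda^{\lambda_2}t_2).
\end{align}
At $s=s^*$, this gives (\ref{xi}) with $\bar\nu=1/\lambda_1=0.361$. On the superfluid side, $g-2\propto(T_c-T)^{0.361}$. The critical line is given by $t_1\propto|t_2|^{\lambda_1/\lambda_2}$, so the singular part of $T_c(s)$ scales as $|s-s^*|^{2.297}$. Along this line, $t_2\propto s-s^*$. On the weak-disorder side $\epsilon_\infty$ vanishes, whereas $\epsilon_\infty\propto|t_2|^{1/\lambda_2}$ on the strong-disorder side. This is (\ref{onset}), with $1/\lambda_2=0.829$.

Since $\int u\,d\ell$ converges, the sound velocity stays finite, and the dynamical exponent is $z=1$ on the whole critical line. For the same reason, links close to the two end points change the order parameter correlation function $G$ only by a finite factor. Thus,
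\begin{equation}
G(L)\propto e^{-\int^{\ln L}d\ell/2g}\propto L^{-1/2g_c}\,(\ln L)^{A/2g_c^2}.
\end{equation}
The relation $\eta=1/(2g_c)$ noticed in Ref.\ \cite{HV} holds throughout, as expected if the critical state is a Luttinger liquid \cite{PPS}. The power of the logarithm is $1/8$ at weak disorder and 0.382 at the multicritical point.

Finally, we consider generic disorder, i.e., random offset charges $\bar n_j$. A long segment between two links then has an offset $n$ that is uniform in $[-1/2,1/2]$. This inserts a factor $e^{\pi hn\tau/d}$ into the integral (\ref{chi}) and multiplies $\chi$ by $\Gamma(\frac h2+hn)\Gamma(\frac h2-hn)/\Gamma(\frac h2)^2$. The merging rate is proportional to $\chi^{-\alpha}$. On the strong-disorder line, (\ref{A}) therefore remains valid after the replacement
\begin{equation}
\gamma\to\gamma\int_{-1/2}^{1/2}dn\left[\frac{\Gamma(\frac h2)^2}{\Gamma(\frac h2+hn)\Gamma(\frac h2-hn)}\right]^{g/(g-1)} .
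\label{gammagen}
\end{equation}

The multicritical point now lies at $g=3/2$ and $\alpha=3$. We write $g=3/2+\epsilon$ and $\alpha=3(1+a)$, which gives $\sigma=a+4\epsilon/3$. Phase-slip amplitudes have random phases, so they shift $h$ only at second order. Their variance $\Delta$ is the marginal coupling of Ref.\ \cite{GS}, and each healed link adds $\tilde\mu^2$ to it.

The exact solution confirms this source term. In second order, the phase slips in (\ref{IR}) add the length $8\pi g\tilde\mu^2\int_{1/M}^\infty d\tau\,\tau^{2-2g}$. Equation (\ref{mut}) gives $\tilde\mu^2=1/(24\pi M)$ at $g=3/2$, so this length is $1/(4\epsilon M)$. It reproduces the pole of (\ref{D}), including its residue.

After rescaling $\Delta$ and $w$ by positive constants, the flow is
\begin{equation}
\frac{d\epsilon}{d\ell}=-\Delta,\quad
\frac{d\Delta}{d\ell}=-2\epsilon\Delta+w,\quad
\frac{dw}{d\ell}=-\Big(a+\frac{4\epsilon}3\Big)w .
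\label{flowgen}
\end{equation}
Homogeneity now requires $w=O(1/\ell^3)$. The direct $O(w)$ contributions of the links to $d\epsilon/d\ell$ and $da/d\ell$ are thus subleading, and $a$ is constant at this order. The transition occurs at $\epsilon_\infty=0$ for $a>0$ and at $\epsilon_\infty=-3a/4$ for $a<0$. For $a=0$, the only self-similar solution with $w>0$ is
\begin{equation}
\epsilon=\frac9{4\ell},\qquad\Delta=\frac9{4\ell^2},\qquad w=\frac{45}{8\ell^3}.
\label{raygen}
\end{equation}
Linearizing as before, we obtain $\lambda\,\delta a=\delta a$ and
\begin{align}
\lambda\,\delta\epsilon&=\delta\epsilon-\delta\Delta,\nonumber\\
\lambda\,\delta\Delta&=-\tfrac92\delta\epsilon-\tfrac52\delta\Delta+\delta w,\nonumber\\
\lambda\,\delta w&=-\tfrac{15}2\delta\epsilon-\tfrac{45}8\delta a .
\end{align}
The eigenvalues are $5/2$, $1$, $-1$, and $-3$. At $a=0$, the critical surface modulo scaling is a line, and (\ref{raygen}) is its only fixed point with $w>0$. It therefore attracts all critical trajectories with $w>0$. We conclude that $\bar\nu=2/5$, that $g_c-3/2$ grows linearly for $s>s^*$, and that the singular part of the phase boundary scales as $|s-s^*|^{5/2}$.

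The equations of Ref.\ \cite{YPPS} lack the source term in $d\Delta/d\ell$. They give $\epsilon=3/(2\ell)$, $w\propto\ell^{-2}$, and $\bar\nu=1/2$. That trajectory is not self-consistent: such a $w$ would generate $\Delta\sim1/\ell$, far larger than the terms retained. With the source included, the curvature of the phase boundary is continuous.

In summary, we have derived the renormalization group flow of phase slips and weak links in a one-dimensional superfluid. The boundary between weak and strong randomness criticality is sharp. It is a multicritical point whose essential singularity differs from the KT form and depends on whether the disorder is particle-hole symmetric. On the strong-disorder line, the mechanisms of Refs.\ \cite{AKPR} and \cite{PPS} contribute at the same order, in the universal ratio (\ref{gamma}).

Our results are asymptotic, and they are approached only logarithmically. For off-diagonal disorder, the multicritical solution governs all scales with $\ln L\lesssim|s-s^*|^{-0.829}$. A finite system will therefore show a rounded onset of $g_c$, consistent with the ambiguity encountered in Ref.\ \cite{HV}. The data of that work place the multicritical point between the weak-bond values $r=0.65$ and $r=0.45$.

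The most direct test is the amplitude $A$ of the $1/\ln L$ correction, which involves no adjustable parameter. It should be about three times larger at the multicritical point than in the clean system. For $g_c=4.24$, the value reported in Ref.\ \cite{PYP}, Eq.\ (\ref{A}) predicts 0.47 times the amplitude imposed in that analysis. In experiment, Josephson chains with a designed distribution of couplings would allow one to tune $\alpha$ through the multicritical point. Because of background charges, such chains should belong to the generic class with $\bar\nu=2/5$.

\end{document}
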